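\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\f{\varphi}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\PP{\mathbf P}
\def\EE{\mathbf E}
\def\bv{\mathbf v}
\def\ba{\mathbf a}
\def\lan{\langle}
\def\ran{\rangle}
\def\wto{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}

\title[Averaging via a nonlinear interaction representation]
{Averaging for stochastic perturbations of integrable systems
via a nonlinear interaction representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

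\begin{document}

\begin{abstract}
We consider $\eps$-small stochastic perturbations of an integrable equation
in $\R^{2n}$,
$$
\dot\bv_k=W_k(I)\bv_k^\perp,\qquad I_k=\tfrac12|\bv_k|^2,\qquad k=1,\dots,n.
$$
Huang, Kuksin and Piatnitski proved that in the slow time the actions of the
perturbed solutions converge in law to the actions of a solution of an
effective equation, uniformly in time if that equation is mixing. We give a
short proof. Rotating each $\bv_k$ backwards by the time integral of its
frequency, we get a fast-slow system in $\R^{2n}\times\T^n$ which has no
singularities and whose averaged equation is the effective equation. This
system is averaged by applying It\^o's formula to single Fourier modes. The
proof needs no action-angle variables, no analysis of small actions, no
lifting of solutions and no discretisation of time.
\end{abstract}

\maketitle

\section{Introduction}

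\subsection{Setting and problems}
This paper gives a short proof of the main averaging theorem of Huang, Kuksin
and Piatnitski \cite{HKP}. That theorem concerns a perturbed integrable
equation for a vector $v=(\bv_1,\dots,\bv_n)\in\R^{2n}$, $\bv_k\in\R^2$, which
in the slow time $\tau=\eps t$ reads
\begin{equation}\label{v_eq}
d\bv_k=\big[\eps^{-1}W_k(I(v))\bv_k^\perp+P_k(v)\big]d\tau
+\big(B(v)\,d\beta\big)_k,\quad k=1,\dots,n;\qquad v(0)=v_0.
\end{equation}
Here $\bv_k^\perp$ is $\bv_k$ rotated by $\pi/2$, the vector $I(v)$ consists
of the actions $I_k=\frac12|\bv_k|^2$, $\beta$ is a standard Wiener process in
some $\R^{d_1}$, and $B(v)$ is a $2n\times d_1$ matrix. The coefficients are
locally Lipschitz, the noise is non-degenerate, and the frequencies
$W_1(I),\dots,W_n(I)$ are rationally independent for almost every $I$.

For $\f\in\T^n=\R^n/2\pi\Z^n$ let $\Phi_\f$ be the orthogonal map of $\R^{2n}$
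which rotates each $\bv_k$ by the angle $\f_k$, and let $d\f$ be the Haar
probability measure. The \emph{effective equation} for \eqref{v_eq} is
\begin{equation}\label{eff}
da=\bar P(a)\,d\tau+X(a)^{1/2}dw,\qquad a(0)=v_0,
\end{equation}
where $w$ is a standard Wiener process in $\R^{2n}$ and
\begin{equation}\label{eff_coef}
\bar P(a)=\int_{\T^n}\Phi_{-\f}P(\Phi_\f a)\,d\f,\qquad
X(a)=\int_{\T^n}\Phi_{-\f}\,(BB^t)(\Phi_\f a)\,\Phi_\f\,d\f .
\end{equation}
By \cite[Theorem~8.6]{HKP}, if the solutions $v^\eps$ of \eqref{v_eq} obey a
moment bound on $[0,T]$, then \eqref{eff} has a unique solution $a^0$ there,
and
\begin{equation}\label{conv}
\cD\, I(v^\eps(\cdot))\wto\cD\, I(a^0(\cdot))\quad\text{as}\quad\eps\to0
\end{equation}
($\cD$ denotes the law and $\wto$ weak convergence). Under mixing assumptions
the convergence is uniform in $\tau\ge0$, see \cite[Theorem~10.4]{HKP}.

The proof in \cite{HKP} uses the action-angle variables, which are singular on
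the locus $\aleph=\{v:\bv_k=0\text{ for some }k\}$. It has four parts:
\begin{itemize}
\item[(a)] averaging for regular fast-slow systems by Khasminskii's method
\cite{Khas}, with a partition of time into typical and atypical short intervals
(Sections~3--4);
\item[(b)] a bound, uniform in $\eps$, for the time spent near $\aleph$
(Appendix~A);
\item[(c)] an adaptation of (a) to the singular system, which gives only
subsequential limits, since uniqueness is not available for the averaged
equation for actions (Section~6);
\item[(d)] a lifting of these limits to solutions of \eqref{eff}, by gluing
processes at stopping times and passing to further limits (Section~8).
\end{itemize}
Parts (b) and (d) come from the papers \cite{KP,K10} on the damped-driven KdV
equation. We know of no other proof of \eqref{conv}. The later survey
\cite{K25} relies on this one, and the gluing construction is used again in
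\cite{GKL}.

\subsection{The results}
Our proof rests on the substitution
\begin{equation}\label{subst}
\f^\eps(\tau)=\frac1\eps\int_0^\tau W\big(I(v^\eps(s))\big)\,ds\in\T^n,
\qquad a^\eps(\tau)=\Phi_{-\f^\eps(\tau)}\,v^\eps(\tau).
\end{equation}
It preserves the actions. Unlike the polar angles of $v^\eps$, the phase
$\f^\eps$ is insensitive to $\aleph$. The pair $(a^\eps,\f^\eps)$ solves the
autonomous system
\begin{equation}\label{a_syst}
\begin{split}
da&=\Phi_{-\f}P(\Phi_\f a)\,d\tau+\Phi_{-\f}B(\Phi_\f a)\,d\beta,\\
d\f&=\eps^{-1}W(I(a))\,d\tau
\end{split}
\end{equation}
in $\R^{2n}\times\T^n$. So at the price of $n$ extra variables we get a
fast-slow system with locally Lipschitz coefficients, whose slow component has
a non-degenerate diffusion everywhere. Its averaged equation is exactly
\eqref{eff}. This makes parts (b), (c) and (d) unnecessary. Part (a) is
replaced by a short argument in Sections~\ref{s_lem}--\ref{s_av}.

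In this way we prove \eqref{conv}, with all the other assertions of
\cite[Theorem~8.6]{HKP}, in Theorem~\ref{t_main}. Its uniform in time version is
Theorem~\ref{t_main_unif}. On the way, Theorems~\ref{t_av} and \ref{t_unif} give
the two averaging theorems of \cite{HKP} for systems in $\R^d\times\T^n$
(Theorems~4.3 and~5.5 there). We do not discuss the version for bounded domains
or the applications, given in that work.

The argument yields a little more than \eqref{conv}: the whole process $a^\eps$
converges in law to $a^0$. It also needs less. We impose no growth conditions on
the coefficients, the ellipticity does not have to be uniform, a moment of any
positive order suffices, and no rate of mixing is required. (Versions without
uniform ellipticity and without a rate of mixing are also stated in \cite{K25}.)

\medskip
\noindent{\it On the proofs.}
For constant $W$, formula \eqref{subst} is the interaction representation of
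the Krylov--Bogolyubov theory, applied to stochastic equations in \cite{HK}.
For non-constant $W$ this linear change of variables is not available, and in
\cite[Section~3]{K25} the effective equation is introduced as a guess, by
analogy with the linear case. Formula \eqref{subst} supplies a derivation.

The idea of removing the $\eps^{-1}$-term by rotations which preserve the
actions is due to Kuksin and Piatnitski \cite{KP}. There and in
\cite[Appendix~A]{HKP} the rotated process is constructed from an auxiliary
stochastic equation, singular on $\aleph$, and it serves as a tool in parts (b)
and (d). Away from $\aleph$ our $a^\eps$ solves that auxiliary equation. What we
add is to write the rotation explicitly and to keep its angle as the fast
variable. Related substitutions are known in other fields: phases given by time
integrals of solution-dependent frequencies are used for dispersive PDEs
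\cite{TT}, and a splitting into a slow motion in the total space and a fast
motion in a group is used in \cite{Li}.

The remaining ingredients are classical. Lemma~\ref{l_main} is a corrector
argument, as in the perturbed test function method \cite{PSV,Kush}. It is close
in spirit to the work of Freidlin and Wentzell on multifrequency systems
\cite{FW03,FW20}; a local form of Theorem~\ref{t_av} goes back to \cite{FW03}.
We follow \cite{HKP} in using Krylov's estimate to discard the resonances, and
in the standard scheme of tightness and martingale problem. Shifting time to
get uniform convergence is also a known device, cf.\ \cite{Kush}. No result of
\cite{HKP} and no averaging theorem is used below. Beyond basic stochastic
calculus and weak convergence we need only the two textbook facts stated in
Section~\ref{s_setup}, both of which are used in \cite{HKP} as well.

\medskip
\noindent{\it Notation.}
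We write $|\cdot|$ for the Euclidean norm, $\cB_R$ for the closed ball
$\{x\in\R^d:|x|\le R\}$, and $A^{1/2}$ for the non-negative symmetric square
root of a matrix $A=A^t\ge0$. For a function $F(x,\f)$ we put
$\lan F\ran(x)=\int_{\T^n}F(x,\f)\,d\f$. Filtrations satisfy the usual
conditions. The dual-Lipschitz distance
$$
\|\mu-\nu\|_L^*=\sup\Big\{\int f\,d\mu-\int f\,d\nu\ :\
\sup|f|+\operatorname{Lip}f\le1\Big\}
$$
metrises the weak convergence of probability measures on a Euclidean space.

\section{Problem setup}\label{s_setup}

In Sections~\ref{s_setup}--\ref{s_mix} we study the following fast-slow system
in $\R^d\times\T^n$, of which \eqref{a_syst} is a special case:
\begin{equation}\label{fs}
\begin{split}
dx&=b(x,\f)\,d\tau+\sigma(x,\f)\,d\beta,\\
d\f&=\big[\eps^{-1}\theta(x)+b^\f(x,\f)\big]d\tau+\sigma^\f(x,\f)\,d\beta .
\end{split}
\end{equation}

\begin{assumption}\label{a_fs}
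(1) If $m\in\Z^n\setminus\{0\}$, then $m\cdot\theta(x)\ne0$ for almost every
$x\in\R^d$.

(2) The matrix $A=\sigma\sigma^t$ is positive definite at every point $(x,\f)$.

(3) The coefficients $b,\sigma,\theta,b^\f,\sigma^\f$ are locally Lipschitz.
\end{assumption}

This assumption is in force until the end of Section~\ref{s_mix}. Solutions of
\eqref{fs} may be weak and may have random initial data. The parameter $\eps$
runs over $(0,1]$ or over a sequence tending to zero.

\begin{definition}
A family of solutions $(x^\eps,\f^\eps)(\tau)$, $0\le\tau\le T$, of \eqref{fs}
is \emph{confined} if
\begin{equation}\label{confined}
\rho(R):=\sup_\eps\PP\Big\{\sup_{0\le\tau\le T}|x^\eps(\tau)|>R\Big\}\to0
\quad\text{as}\quad R\to\infty .
\end{equation}
\end{definition}

By Chebyshev's inequality this holds if $\EE\sup_{[0,T]}|x^\eps|^p$ is bounded
uniformly in $\eps$ for some $p>0$.

The \emph{averaged equation} for \eqref{fs} is
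\begin{equation}\label{aver}
dx=\lan b\ran(x)\,d\tau+\lan A\ran(x)^{1/2}dw ,
\end{equation}
where $w$ is a standard Wiener process in $\R^d$. Its coefficients are locally
Lipschitz, because $\lan A\ran$ is positive definite and the square root is
smooth on positive definite matrices. We recall two classical facts.

\medskip
\noindent{\bf Martingale problem}
(\cite[Chapter~5: Proposition~4.11, Theorem~2.5, Proposition~3.20,
Corollary~3.23, Theorem~4.20]{KS}).
Consider a stochastic equation in $\R^d$ with continuous coefficients and
generator $\mathcal L$. A probability measure on $C([0,T];\R^d)$ is the law of
a weak solution if under it $f(x(\tau))-\int_0^\tau\mathcal Lf(x(s))\,ds$ is a
martingale for every compactly supported $f\in C^2(\R^d)$. Let the coefficients
be locally Lipschitz. Then solutions are pathwise unique. So by the
Yamada--Watanabe theorem the law of a solution is determined by its initial law,
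and existence of a weak solution implies existence of a strong one. If a global
solution exists from every point, then these solutions define a Markov
transition function, and every solution is a Markov process with this
transition function.

\medskip
\noindent{\bf Krylov's estimate} (\cite[Theorem~2.2.4]{Kry}).
Let $d\xi=b_s\,ds+\sigma_s\,d\beta$ be an It\^o process in $\R^d$ and $\zeta$ a
stopping time. Suppose that for $s<\zeta$ we have $|\xi(s)|\le R$, $|b_s|\le K$
and $K^{-1}\mathrm{Id}\le\sigma_s\sigma_s^t\le K\,\mathrm{Id}$. Then for every
Borel function $g$,
$$
\EE\int_0^\zeta|g(\xi(s))|\,ds\le C(d,R,K)\,\|g\|_{L^d(\cB_R)} .
$$
The constant does not depend on $\xi(0)$, so by conditioning $\xi(0)$ may be
random.
\medskip

For a process $x(\tau)$ let $\zeta_R=\inf\{\tau:|x(\tau)|>R\}$, where
$\inf\emptyset=\infty$. On the compact set $\cB_R\times\T^n$ the functions $b$,
$A$ and $A^{-1}$ are bounded. Hence, if $x$ is the slow component of a solution
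of \eqref{fs}, or is a solution of \eqref{aver}, then
\begin{equation}\label{kry}
\EE\int_0^{T\wedge\zeta_R}|g(x(s))|\,ds\le C_R\|g\|_{L^d(\cB_R)},
\end{equation}
where $C_R$ depends neither on $\eps$ nor on the solution.

\section{Tightness and the main lemma}\label{s_lem}

In this section $(x^\eps,\f^\eps)$ is a confined family of solutions on
$[0,T]$, and $\zeta_R$ is the exit time of $x^\eps$.

\subsection{Tightness}

\begin{lemma}\label{l_tight}
The laws of the processes $x^\eps$ are tight in $C([0,T];\R^d)$.
\end{lemma}

\begin{proof}
The initial laws are tight by \eqref{confined}. Since $b$ and $\sigma$ are
bounded on $\cB_R\times\T^n$, the Burkholder--Davis--Gundy inequality gives
$$
\EE\,|x^\eps(\tau_2\wedge\zeta_R)-x^\eps(\tau_1\wedge\zeta_R)|^4
\le C(R,T)\,|\tau_2-\tau_1|^2 .
$$
By Kolmogorov's criterion, for each $R$ the laws of the stopped processes are
tight. The stopped process differs from $x^\eps$ with probability at most
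$\rho(R)$, which is arbitrarily small for large $R$.
\end{proof}

\subsection{Main lemma}

\begin{lemma}\label{l_main}
For any bounded continuous function $F$ on $\R^d\times\T^n$ and any
$\tau\in[0,T]$,
\begin{equation}\label{main_conv}
\EE\,\Big|\int_0^\tau\big[F(x^\eps(s),\f^\eps(s))-\lan F\ran(x^\eps(s))\big]ds
\Big|\to0\quad\text{as}\quad\eps\to0 .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1:} Reduction to one Fourier mode.
Fix $R$. On continuous complex functions on $\cB_R\times\T^n$ consider the
seminorm
$$
N^\eps(G)=\EE\,\Big|\int_0^{\tau\wedge\zeta_R}G(x^\eps(s),\f^\eps(s))\,ds\Big|
\le T\sup|G| .
$$
The expectation in \eqref{main_conv} is at most
$N^\eps(F-\lan F\ran)+2T\rho(R)\sup|F|$. So it suffices to show that
$N^\eps(F-\lan F\ran)\to0$ for each $R$. By the Stone--Weierstrass theorem, on
$\cB_R\times\T^n$ the function $F$ is a uniform limit of finite sums of
functions $g(x)e^{im\cdot\f}$ with continuous $g$ and $m\in\Z^n$. Subtraction of
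the average removes exactly the terms with $m=0$. Thus it remains to prove that
\begin{equation}\label{mode}
N^\eps(ge^{im\cdot\f})\to0\quad\text{if}\quad m\ne0 .
\end{equation}
We fix such $g$ and $m$, and denote $\omega(x)=m\cdot\theta(x)$.

{\bf Step 2:} It\^o's formula.
Let $h(x)$ be a complex polynomial and $u=h(x)e^{im\cdot\f}$. Along a solution
of \eqref{fs},
$$
du=\big(i\eps^{-1}\omega u+U\big)d\tau+V\,d\beta ,
$$
where $U$ and $V$ are continuous functions of $(x,\f)$, independent of $\eps$.
Integrating up to $\tau\wedge\zeta_R$, multiplying by $\eps$ and using It\^o's
isometry, we get
$$
N^\eps(\omega he^{im\cdot\f})\le
\eps\big(2\sup|u|+T\sup|U|+\sqrt T\sup|V|\big),
$$
with the suprema taken over $\cB_R\times\T^n$. (If $|x^\eps(0)|>R$, then
$\zeta_R=0$ and all increments vanish.) Now write $g=\omega h+(g-\omega h)$ and
apply \eqref{kry} to the second term. This gives
\begin{equation}\label{limsup}
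\limsup_{\eps\to0}N^\eps(ge^{im\cdot\f})\le C_R\|g-\omega h\|_{L^d(\cB_R)} .
\end{equation}

{\bf Step 3:} Choice of $h$.
For $\delta>0$ the function $h_\delta=g\omega/(\omega^2+\delta)$ is continuous,
and $g-\omega h_\delta=g\delta/(\omega^2+\delta)$. Since $\omega\ne0$ almost
everywhere, $\|g-\omega h_\delta\|_{L^d(\cB_R)}\to0$ as $\delta\to0$ by
dominated convergence. Each $h_\delta$ is a uniform limit of polynomials on
$\cB_R$. So the right-hand side of \eqref{limsup} can be made arbitrarily
small, and \eqref{mode} follows.
\end{proof}

\section{The averaging theorem}\label{s_av}

\begin{theorem}\label{t_av}
Under Assumption~\ref{a_fs}, let $(x^\eps,\f^\eps)$ be a confined family of
solutions of \eqref{fs} on $[0,T]$ such that $\cD x^\eps(0)\wto\mu$ as
$\eps\to0$. Then for initial data with law $\mu$ equation \eqref{aver} has a
unique strong solution $x^0$ on $[0,T]$, and
$$
\cD x^\eps(\cdot)\wto\cD x^0(\cdot)\quad\text{on}\quad C([0,T];\R^d)
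\quad\text{as}\quad\eps\to0 .
$$
Moreover,
$\EE\sup_{[0,T]}|x^0|^p\le\liminf_{\eps\to0}\EE\sup_{[0,T]}|x^\eps|^p$ for
every $p>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l_tight}, any sequence of $\eps$'s tending to zero has a
subsequence along which $\cD x^\eps(\cdot)\wto Q$ for some probability measure
$Q$. For a compactly supported $f\in C^2(\R^d)$ set
$$
F(x,\f)=b(x,\f)\cdot\nabla f(x)+\tfrac12\tr\big(A(x,\f)\nabla^2f(x)\big).
$$
This function is bounded and continuous, and $\lan F\ran=\mathcal Lf$, where
$\mathcal L$ is the generator of \eqref{aver}. Take $0\le\tau_1\le\tau_2\le T$
and a bounded continuous functional $\Psi$ of the path on $[0,\tau_1]$. Then
$$
\Gamma(x)=\Psi(x)\Big(f(x(\tau_2))-f(x(\tau_1))
-\int_{\tau_1}^{\tau_2}\mathcal Lf(x(s))\,ds\Big)
$$
is a bounded continuous functional on $C([0,T];\R^d)$. By It\^o's formula
$f(x^\eps(\tau))-\int_0^\tau F(x^\eps,\f^\eps)\,ds$ is a martingale. So by
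Lemma~\ref{l_main}
$$
\EE\,\Gamma(x^\eps)=\EE\Big(\Psi(x^\eps)\int_{\tau_1}^{\tau_2}
\big[F(x^\eps,\f^\eps)-\lan F\ran(x^\eps)\big]ds\Big)\to0 .
$$
Hence $\int\Gamma\,dQ=0$. That is, $Q$ solves the martingale problem for
\eqref{aver}, with initial law $\mu$. By the facts recalled in
Section~\ref{s_setup}, the strong solution $x^0$ exists and is unique, and
$Q=\cD x^0(\cdot)$. As $Q$ does not depend on the subsequence, the whole family
converges. The last assertion holds since the functional $\sup_{[0,T]}|x|^p$ is
continuous and non-negative.
\end{proof}

\section{Mixing and uniform convergence}\label{s_mix}

This section is not needed for the proof of \eqref{conv}. Equation \eqref{aver}
is called \emph{mixing} if its solution $x^0(\tau;x)$ from any point $x$ exists
for all $\tau\ge0$, and $\cD x^0(\tau;x)\wto\mu^0$ as $\tau\to\infty$, where the
probability measure $\mu^0$ does not depend on $x$.

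\begin{theorem}\label{t_unif}
Under Assumption~\ref{a_fs}, let equation \eqref{aver} be mixing. Let
$(x^\eps,\f^\eps)(\tau)$, $\tau\ge0$, be solutions of \eqref{fs} with
$x^\eps(0)=x_0\in\R^d$, such that
\begin{equation}\label{confined2}
\rho_*(R):=\sup_\eps\,\sup_{T'\ge0}\,
\PP\Big\{\sup_{T'\le\tau\le T'+1}|x^\eps(\tau)|>R\Big\}\to0
\quad\text{as}\quad R\to\infty .
\end{equation}
Then for any continuous map $H$ from $\R^d$ to a Euclidean space,
$$
\lim_{\eps\to0}\,\sup_{\tau\ge0}
\big\|\cD H(x^\eps(\tau))-\cD H(x^0(\tau;x_0))\big\|_L^*=0 .
$$
\end{theorem}

\begin{proof}
It suffices to show that if $\eps_j\to0$ and $\tau_j\to\tau_*\in[0,\infty]$,
then $\cD x^{\eps_j}(\tau_j)$ and $\cD x^0(\tau_j;x_0)$ converge weakly to the
same limit. Indeed, then so do their images under $H$, and the assertion follows
by compactness of $[0,\infty]$. For $\tau_*<\infty$ this is a consequence of
Theorem~\ref{t_av} with $T=\tau_*+1$, since the map
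$(x(\cdot),\tau)\mapsto x(\tau)$ is continuous.

Let $\tau_*=\infty$. The laws $\cD x^{\eps_j}(\tau_j)$ are tight by
\eqref{confined2}. So we may assume that they converge to some $\nu$, and have
to show that $\nu=\mu^0$. Take a continuous function $f$ with $|f|\le1$, and for
$N\in\mathbb N$ set
$$
g_N(x)=\sup_{\tau\ge N}\Big|\EE f(x^0(\tau;x))-\int f\,d\mu^0\Big|\le2 .
$$
This function is Borel, since the supremum may be taken over rational $\tau$.
By the mixing, $g_N\to0$ pointwise as $N\to\infty$.

Fix $N$. System \eqref{fs} is autonomous, so for large $j$ the shifted processes
$$
(x^{\eps_j},\f^{\eps_j})(\tau_j-N-1+s),\qquad 0\le s\le N+1,
$$
are its solutions. By \eqref{confined2} they form a confined family, and along
a subsequence the initial laws of their slow components converge. By
Theorem~\ref{t_av} these components converge in law to a solution $y(s)$ of
\eqref{aver}. We have $\cD y(N+1)=\nu$ and, by the portmanteau theorem,
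$\PP\{\sup_{[0,1]}|y|>R\}\le\rho_*(R)$. The Markov property of $y$ at time
$s\in[0,1]$ shows that $|\int f\,d\nu-\int f\,d\mu^0|\le\EE\,g_N(y(s))$.
Integrating over $s\in[0,1]$ and using \eqref{kry} we obtain
$$
\Big|\int f\,d\nu-\int f\,d\mu^0\Big|\le
C_R\|g_N\|_{L^d(\cB_R)}+2\rho_*(R).
$$
Now let $N\to\infty$, using dominated convergence, and then let $R\to\infty$.
We get $\nu=\mu^0$.
\end{proof}

\section{Perturbations of integrable equations in $\R^{2n}$}\label{s_v}

We return to equation \eqref{v_eq} and impose the following conditions. They
follow from \cite[Assumption~6.1]{HKP}, with $p=2q_0$ in the notation of that
paper.

\begin{assumption}\label{a_v}
(1) If $m\in\Z^n\setminus\{0\}$, then $m\cdot W(I)\ne0$ for almost every
$I\in\R^n_+=[0,\infty)^n$.

(2) The matrix $B(v)B(v)^t$ is positive definite for every $v$.

(3) The coefficients $W$, $P$ and $B$ are locally Lipschitz.

(4) There are $T>0$ and $p>0$ such that for all $v_0\in\R^{2n}$ and
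$\eps\in(0,1]$ equation \eqref{v_eq} has a strong solution $v^\eps$ on $[0,T]$,
and
$$
\EE\sup_{0\le\tau\le T}|v^\eps(\tau)|^p\le C(|v_0|,T),
$$
where $C$ is non-decreasing in $|v_0|$ and does not depend on $\eps$.
\end{assumption}

\subsection{The interaction representation}

\begin{lemma}\label{l_inter}
The processes \eqref{subst} solve system \eqref{a_syst} and satisfy
$$
a^\eps(0)=v_0,\qquad I(a^\eps(\tau))=I(v^\eps(\tau)),\qquad
|a^\eps(\tau)|=|v^\eps(\tau)| .
$$
System \eqref{a_syst} is of the form \eqref{fs} with $d=2n$ and meets
Assumption~\ref{a_fs}. Its averaged equation is the effective equation
\eqref{eff}.
\end{lemma}

\begin{proof}
The three identities are clear. Let us identify $\R^2$ with $\mathbb C$, so that
$\bv_k^\perp=i\bv_k$ and the components of $a^\eps$ are
$\ba_k=e^{-i\f_k}\bv_k$. The process $\f^\eps$ is adapted and $C^1$-smooth in
$\tau$. So the product rule has no It\^o correction, and
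$$
d\ba_k=e^{-i\f_k}\big(d\bv_k-i\eps^{-1}W_k(I(v))\bv_k\,d\tau\big)
=e^{-i\f_k}\big(P_k(v)\,d\tau+(B(v)\,d\beta)_k\big).
$$
Since $v=\Phi_\f a$ and $I(v)=I(a)$, we get \eqref{a_syst}. This is system
\eqref{fs} with $x=a$, $\theta=W\circ I$, $b^\f=0$, $\sigma^\f=0$ and
$$
b=\Phi_{-\f}P(\Phi_\f a),\qquad \sigma=\Phi_{-\f}B(\Phi_\f a),\qquad
A=\Phi_{-\f}\,(BB^t)(\Phi_\f a)\,\Phi_\f .
$$
These coefficients are locally Lipschitz and $A$ is positive definite. The map
$a\mapsto I(a)$ sends the Lebesgue measure on $\R^{2n}$ to $(2\pi)^n$ times the
Lebesgue measure on $\R^n_+$. So for $m\ne0$ the set $\{a:m\cdot W(I(a))=0\}$
has measure zero. Finally, $\lan b\ran=\bar P$ and $\lan A\ran=X$ by
\eqref{eff_coef}.
\end{proof}

\subsection{Convergence to the effective equation}
To state the result in full we need the averaged equation for actions,
\begin{equation}\label{I_aver}
dI=F^I(I)\,d\tau+S(I)^{1/2}dw,\qquad I(0)=I(v_0).
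\end{equation}
Here $w$ is a standard Wiener process in $\R^n$, and $F^I_k(I)$ and $S_{kl}(I)$
are the averages of the functions
$$
\bv_k\cdot P_k(v)+\tfrac12\tr\,(BB^t)_{kk}(v)\qquad\text{and}\qquad
\bv_k^t\,(BB^t)_{kl}(v)\,\bv_l
$$
over $v=\Phi_\f a$, $\f\in\T^n$, where $a$ is any point with $I(a)=I$. For a
$2n\times2n$ matrix the indices $k,l$ label its $2\times2$ blocks. The
coefficients of \eqref{I_aver} are continuous on $\R_+^n$, and we extend them
continuously to $\R^n$.

\begin{theorem}\label{t_main}
Let Assumption~\ref{a_v} hold and $v_0\in\R^{2n}$. Then:

i) The effective equation \eqref{eff} has a unique strong solution $a^0$ on
$[0,T]$, and $\EE\sup_{[0,T]}|a^0|^p\le C(|v_0|,T)$ with the same $C$ as in
Assumption~\ref{a_v}.

ii) As $\eps\to0$, $\cD a^\eps(\cdot)\wto\cD a^0(\cdot)$ on $C([0,T];\R^{2n})$,
and
$$
\cD\,I(v^\eps(\cdot))\wto\cD\,I(a^0(\cdot))\quad\text{on}\quad C([0,T];\R^n_+).
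$$

iii) The process $I(a^0(\tau))$ is a weak solution of \eqref{I_aver}.
\end{theorem}

\begin{proof}
By Lemma~\ref{l_inter} and Assumption~\ref{a_v}.(4), $(a^\eps,\f^\eps)$ is a
confined family of solutions of \eqref{a_syst}. So Theorem~\ref{t_av} gives i)
and the convergence of $a^\eps$. The actions converge since
$I(v^\eps)=I(a^\eps)$ and the map $I$ is continuous.

By It\^o's formula, $I_k(a^0)$ has the drift
$\ba_k\cdot\bar P_k(a)+\frac12\tr X_{kk}(a)$, and the covariation of $I_k(a^0)$
and $I_l(a^0)$ has the density $\ba_k^tX_{kl}(a)\ba_l$, where $a=a^0(\tau)$.
The matrix $\Phi_\f$ is block-diagonal with orthogonal blocks. So by
\eqref{eff_coef} these two quantities equal $F_k^I(I(a))$ and $S_{kl}(I(a))$.
Thus the law of $I(a^0)$ solves the martingale problem for \eqref{I_aver},
which proves iii).
\end{proof}

The hypotheses of the next result follow from items (1)--(5) of
\cite[Assumption~10.2]{HKP}. Item (6) there, on the rate of mixing, is not
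needed.

\begin{theorem}\label{t_main_unif}
Let items (1)--(3) of Assumption~\ref{a_v} hold and let the effective equation
be mixing. Suppose that for a given $v_0$ the solutions $v^\eps$ of \eqref{v_eq}
exist for all $\tau\ge0$, and that for some $p>0$
$$
\sup_{0<\eps\le1}\ \sup_{T'\ge0}\ \EE\sup_{T'\le\tau\le T'+1}|v^\eps(\tau)|^p
<\infty .
$$
Then
$$
\lim_{\eps\to0}\,\sup_{\tau\ge0}
\big\|\cD\,I(v^\eps(\tau))-\cD\,I(a^0(\tau))\big\|_L^*=0 .
$$
\end{theorem}

\begin{proof}
By Lemma~\ref{l_inter} and Chebyshev's inequality the solutions
$(a^\eps,\f^\eps)$ of \eqref{a_syst} satisfy \eqref{confined2}. It remains to
apply Theorem~\ref{t_unif} with $H=I$.
\end{proof}

\begin{remark}
1) Assertion ii) of Theorem~\ref{t_main} remains true, with the same proof, if
the initial data of \eqref{v_eq} are random variables $v_0^\eps$, independent of
$\beta$, which converge in law to $v_0$. Indeed, conditioning on $v_0^\eps$ gives
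$\rho(R)\le\sup_\eps\PP\{|v_0^\eps|>M\}+C(M,T)R^{-p}$ for every $M$. So the
family is confined along any sequence $\eps_j\to0$.

2) The statements in parts (b) and (d) of the earlier proof, which we did not
use, now follow at once. Estimate \eqref{kry} for $a^\eps$ gives
$$
\EE\int_0^T\mathbf 1_{\{I_k(v^\eps(\tau))\le\delta\}}\,d\tau
\le C_R'\,\delta^{1/(2n)}+T\rho(R)\qquad\text{for all}\quad R,\delta>0,
$$
so the time spent near $\aleph$ is small uniformly in $\eps$. Next, adding a
constant $\f_0$ to the phase in \eqref{subst} only changes $a^\eps(0)$ to
$\Phi_{-\f_0}v_0$. So the limit in \eqref{conv} is the law of the actions of the
solution of the effective equation started at any point $a$ with $I(a)=I(v_0)$.
This is the lifting theorem \cite[Theorem~8.2]{HKP}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{FW03} M.~I. Freidlin and A.~D. Wentzell, \emph{Averaging principle for
stochastic perturbations of multifrequency systems}, Stoch. Dyn. \textbf{3}
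(2003), 393--408.

\bibitem{FW20} M.~I. Freidlin and A.~D. Wentzell, \emph{Diffusion approximation
for noise-induced evolution of first integrals in multifrequency systems},
arXiv:2006.16286.

\bibitem{GKL} J. Guo, S. Kuksin and Z. Liu, \emph{On the averaging theorems for
stochastic perturbation of conservative linear systems}, arXiv:2504.04379.

\bibitem{HK} G. Huang and S. Kuksin, \emph{Averaging and mixing for stochastic
perturbations of linear conservative systems}, Russian Math. Surveys
\textbf{78} (2023), 585--633.

\bibitem{HKP} G. Huang, S. Kuksin and A. Piatnitski, \emph{Averaging for
stochastic perturbations of integrable systems}, J. Dynam. Differential
Equations; arXiv:2307.07040. Statements are numbered as in the arXiv version.

\bibitem{KS} I. Karatzas and S.~E. Shreve, \emph{Brownian Motion and Stochastic
Calculus}, 2nd ed., Springer, 1991.

\bibitem{Khas} R.~Z. Khasminskii, \emph{On the averaging principle for It\^o
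stochastic differential equations}, Kybernetika \textbf{4} (1968), 260--279
(in Russian).

\bibitem{Kry} N.~V. Krylov, \emph{Controlled Diffusion Processes}, Springer,
1980.

\bibitem{K10} S. Kuksin, \emph{Damped-driven KdV and effective equations for
long-time behaviour of its solutions}, Geom. Funct. Anal. \textbf{20} (2010),
1431--1463.

\bibitem{K25} S. Kuksin, \emph{Two approaches to average stochastic
perturbations of integrable systems}, arXiv:2509.17159.

\bibitem{KP} S. Kuksin and A. Piatnitski, \emph{Khasminskii--Whitham averaging
for randomly perturbed KdV equation}, J. Math. Pures Appl. \textbf{89} (2008),
400--428.

\bibitem{Kush} H.~J. Kushner, \emph{Approximation and Weak Convergence Methods
for Random Processes, with Applications to Stochastic Systems Theory}, MIT
Press, 1984.

\bibitem{Li} X.-M. Li, \emph{Homogenisation on homogeneous spaces},
arXiv:1505.06772.

\bibitem{PSV} G.~C. Papanicolaou, D. Stroock and S.~R.~S. Varadhan,
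\emph{Martingale approach to some limit theorems}, in: Papers from the Duke
Turbulence Conference, Duke Univ. Math. Ser. III, 1977.

\bibitem{TT} H. Takaoka and Y. Tsutsumi, \emph{Well-posedness of the Cauchy
problem for the modified KdV equation with periodic boundary condition}, Int.
Math. Res. Not. (2004), no.~56, 3009--3040.

\end{thebibliography}

\end{document}
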